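\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\H{{\mathcal H}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\R{{\mathcal R}}
\def\bP{{\mathbf P}}
\def\bL{{\mathbf L}}
\def\bN{{\mathbf N}}
\def\bQ{{\mathbf Q}}
\def\k{\kappa}
\def\l{\lambda}
\def\g{\gamma}
\def\nb{{\bar n}}
\def\<{\langle}
\def\>{\rangle}
\def\uMob{\widetilde{\mathrm{M\ddot ob}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Scale and conformal covariance in Haag-Kastler nets\\ in three and more dimensions}
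\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Poincar\'e-dilation covariant Haag-Kastler nets in $d\ge3$ spacetime dimensions with
the Bisognano-Wichmann property for wedges and light cones. We prove that such a net is
conformally covariant if and only if one inclusion of its algebras is half-sided modular.
If the net is generated by scalar fields of dimension less than $(d+2)/2$, conformal covariance is automatic.
If it is generated by tensor fields whose dimensions have finite degeneracy modulo integers,
then either it has a conformal extension on the same Hilbert space, or the theory contains
a generalized free field. No stress-energy tensor is used, and the conformal group acts globally.
Examples show that the exceptional case occurs in every dimension.
\end{abstract}

\section{Introduction}

It is an old question whether a unitary relativistic quantum field theory which is invariant under
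dilations must be invariant under the whole conformal group \cite{Nak15}.
In two dimensions the classical argument uses the stress-energy tensor \cite{Pol88}.
Building on the one-dimensional theorem of Guido, Longo and Wiesbrock \cite{GLW98},
Morinelli and Tanimoto \cite{MT19} replaced it by modular theory. They proved that a two-dimensional net with the
Bisognano-Wichmann property for wedges and light cones is M\"obius covariant, provided it satisfies
either a modular covariance condition or a form of strong additivity.
Their proof depends on the two-dimensional group being a product.
They left the case $d=3+1$ open, noting that no natural condition was known which makes
the relevant modular groups fit together \cite[Section 5.3]{MT19}.

In four dimensions, following the arguments of \cite{LPR13,DKST15}, it was recently proved that a theory
with a local dilatation current and discrete scaling spectrum has a traceless
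stress-energy tensor \cite{OAI26}; see also \cite{Nak26}. That conclusion concerns local Ward identities, and
a global action on the net is left open there. In other dimensions $d\ge 3$ we know of no general theorem.
There are counterexamples, such as the Maxwell field for $d\neq4$ \cite{ENR11,JP11}, and it is
expected that all of them are essentially free \cite{DZ15}.

Here we treat all $d\ge3$ together. We assume the Bisognano-Wichmann property for wedges and for the
forward light cone $V_+$, both of which are necessary for conformal covariance, and prove the following.
\begin{itemize}
\item For each null direction the Schr\"odinger group acts on the theory (Proposition \ref{pr:sch}).
The net is conformally covariant if and only if one specific inclusion is half-sided modular,
and a lightlike version of strong additivity is sufficient for this (Theorem \ref{th:net}).
This answers the question of \cite{MT19}.
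\item For a net generated by Wightman fields $\phi$ of scaling dimension $\g$, the assumption on $V_+$ is equivalent
to the relation
\[
\<\Omega,\phi(x)z\Omega\>=e^{2\pi i\g}\<\Omega,z\phi(x)\Omega\>,\qquad x\in V_-,\ z\in\A(V_+).
\]
If the generating fields are scalars with $\g<(d+2)/2$, this relation alone is equivalent to conformal covariance
(Theorem \ref{th:fields}(a)). The bound is $5/2$ for $d=3$ and $3$ for $d=4$.
\item For generating fields of any tensor type and dimension, suppose that their dimensions are non-resonant.
Roughly, this means that only finitely many fields, up to derivatives, have the same dimension modulo integers.
Then a canonical extension of the net on the same Hilbert space is conformally covariant,
unless the theory contains a generalized free field (Theorem \ref{th:fields}(b)).
\end{itemize}
We do not derive the assumption on $V_+$ from the existence of a stress-energy tensor.
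When the fields satisfy a linear completeness property, it is a condition on two-point functions only
(Section \ref{oa}).

The proof starts from the light cone truncated by a null plane. Modular theory attaches to it a unitary $S(n)$,
the candidate for the special conformal transformation along the null vector $n$.
It always has the right commutation relations with translations, and the whole problem reduces to whether
$S(n)$ and $S(\nb)$ commute for one pair of null directions. If they do not, commutators of the generator of $S(n)$ with fields
depend non-polynomially on $n$. Under non-resonance this produces a local field whose
light-ray integrals all vanish, and from it a generalized free field.

Several ingredients come from earlier work. The one-dimensional step is that of \cite{GLW98}, and the correction of
modular groups by a commuting scaling is taken from \cite{MT19}.
Spacetime symmetries were constructed from algebras in prescribed modular positions in \cite{KW01}, and conformal
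symmetry from geometrically acting modular groups in \cite{GL03}.
Half-sided modular inclusions for cuts of null planes appear in \cite{CTT17}. They are also used in \cite{OAI26},
where the second transverse moment of the null energy flux plays the role of the generator of $S(n)$.
The light-front realization of the Schr\"odinger group is classical, see \cite{DHHRZ24}.
The timelike relation above is a known consequence of conformal symmetry \cite{SS74}; our concern is the converse.

Section \ref{prelim} fixes the geometry and the axioms. Section \ref{nets} treats general nets and Section \ref{fields}
nets generated by fields. Section \ref{counter} gives counterexamples and Section \ref{comments} discusses the assumptions.
Appendix \ref{app} contains three analytic lemmas.

\section{Preliminaries}\label{prelim}

\subsection{Minkowski space and the conformal group}

Let $d\ge3$, let $e_0,\dots,e_{d-1}$ be the standard basis of Minkowski space $\RR^d$, and let $V_\pm$ be the open light cones.
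Null vectors are understood to be nonzero and future directed. Put $n=\frac12(e_0+e_1)$, $\nb=\frac12(e_0-e_1)$ and write
\[
x=t\nb+vn+y,\qquad y\perp n,\nb,\qquad x^2=tv-|y|^2 .
\]
The standard wedge is $W=\{t<0<v\}$, its causal complement is $W'=\{v<0<t\}$, and $j(t,v,y)=(-t,-v,y)$.
The boosts of $W$ are $\Lambda_s(t,v,y)=(e^{-s}t,e^sv,y)$.
We denote translations by $\tau_a$ and dilations by $\delta_\l$, and put
$\bL=\mathrm{SO}_0(1,d-1)\times\RR_+$ and $\bP=\RR^d\rtimes\bL$.
With $\iota(x)=x/x^2$, the special conformal transformations are
\[
\k_b(x)=\iota\tau_b\iota(x)=\frac{x+x^2b}{1+2b\cdot x+b^2x^2}.
\]
For $m=\l\Lambda\in\bL$ we have $m\k_bm^{-1}=\k_{b^m}$, where $b^m=\l^{-1}\Lambda b$.

Let $G$ be the identity component of the conformal group of the Einstein cylinder $\RR\times S^{d-1}$, see \cite{BGL93}.
Its fundamental group is generated by a spatial rotation by $2\pi$, and the stabilizer of $V_+$ in $G$ is $\bL$.
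Every element near the identity is uniquely a product $\tau_am\k_b$ with $m\in\bL$, and
\begin{equation}\label{eq:bruhat}
\k_b\tau_a=\tau_{\k_b(a)}\,m\,\k_{\k_a(b)}\qquad\text{for some } m=m(a,b)\in\bL .
\end{equation}
(Evaluate at $0$, before and after conjugating by $\iota$.)

We call the images of $V_+$ under $G$ \textbf{diamonds}. They include double cones, wedges and $V_-$.
For $b\in\overline{V_+}$ put $O_b=\k_bV_+=\iota(V_++b)$.
The diamonds contained in $V_+$ are the $\tau_aO_b$ with $a,b\in\overline{V_+}$.
If $b$ is timelike, $O_b$ is the double cone with tips $0$ and $\iota(b)$, while $O_{sn}=V_+\cap\{t<1/s\}$.
For a null vector $c$, we call the regions $\tau_aO_{sc}$, $s>0$, \textbf{forward half-bands} of direction $c$,
as in two dimensions. Their images under $x\mapsto-x$ are the \textbf{backward half-bands} of direction $c$.

\subsection{The Schr\"odinger group}

The translations $\tau_{\alpha\nb}$ and the transformations
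\[
\k_{sn}(t,v,y)=\Big(\frac t{1+st},\ v-\frac{s|y|^2}{1+st},\ \frac y{1+st}\Big)
\]
generate an action of $\uMob$, the universal cover of $\mathrm{PSL}(2,\RR)$, which is the usual one on the variable $t$.
Its dilations are $(t,v,y)\mapsto(\l t,v,\l^{1/2}y)$, so its affine subgroup lies in $\bP$.
It commutes with $\sigma_\l(t,v,y)=(t,\l v,\l^{1/2}y)$.
Both groups normalize the Heisenberg group $\bN\subset\bP$ generated by the translations in $v$ and $y$ and by the group
$\bN_0$ of null rotations
\[
(t,v,y)\mapsto(t,\ v+2u\cdot y+|u|^2t,\ y+tu),\qquad u\in\RR^{d-2}.
\]
We call $\bQ=(\uMob\times\RR_+)\ltimes\bN$ the \textbf{Schr\"odinger group} of direction $n$. It contains all translations.
For intervals and half-lines of the $t$-axis put
\[
R(\alpha,\beta)=\{\alpha<t<\beta,\ (t-\alpha)v>|y|^2\},\qquad R(-\infty,\beta)=W+\beta\nb .
\]
Thus $R(0,\infty)=V_+$ and $R(0,1)=O_n$. Each $R(I)$ is invariant under $\sigma_\l$.
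A direct computation gives $gR(I)=R(gI)$ if $g\in\uMob$ is joined to the identity by a path which keeps $I$ inside $\RR$.

\subsection{Modular theory and half-sided modular inclusions}

Let $\Omega$ be cyclic and separating for von Neumann algebras $\N\subset\M$.
We write $\Delta_\M,J_\M$ for the modular objects and $H(\M)=\overline{\M_{\rm sa}\Omega}$.
The inclusion is a \textbf{half-sided modular inclusion} (HSMI) if $\Ad\Delta_\M^{ir}(\N)\subset\N$ for $r\ge0$.
We use four standard results.
\begin{enumerate}[{(M}1{)}]
\item \cite{Bor92} If $S(s)=e^{\pm isK}$ with $K\ge0$ fixes $\Omega$ and $\Ad S(s)(\M)\subset\M$ for $s\ge0$, then
$\Ad\Delta_\M^{ir}(S(s))=S(e^{\mp2\pi r}s)$ and $J_\M S(s)J_\M=S(-s)$.
\item \cite{Wie93,AZ05} For an HSMI there is a unique group $S(s)=e^{-isK}$, $K\ge0$, such that
$\Delta_\N^{ir}\Delta_\M^{-ir}=S(1-e^{2\pi r})$. It satisfies the hypotheses of (M1), and $\N=\Ad S(1)(\M)$.
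The mirror statement holds for inclusions with the opposite sign of $r$.
\item (Takesaki) If $\Ad\Delta_\M^{ir}(\N)=\N$ for all $r$, then $\N=\M$.
\item \cite{DDFL87} If $\M$ is generated by an increasing sequence of subalgebras for which $\Omega$ is cyclic,
their modular groups converge strongly to that of $\M$.
\end{enumerate}
For an interval or half-line $I$, let $\Lambda_I(s)\in\uMob$ be the conjugate of $t\mapsto e^{-s}t$ by a M\"obius
transformation taking $\RR_+$ to $I$.

\begin{lemma}\label{lm:line}
Let $I\mapsto\R(I)$ be an isotonous family of von Neumann algebras on the open intervals and half-lines of $\RR$,
with a common cyclic and separating vector $\Omega$, such that $\R(I)=\bigvee_{I_0\Subset I}\R(I_0)$.
Let it be covariant under a representation $U$ of the affine group fixing $\Omega$.
Let $\Sigma$ be a one-parameter unitary group which commutes with $U$, fixes $\Omega$ and normalizes each $\R(I)$.
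Suppose that
\[
\Delta_{\R(I)}^{ir}\Sigma(r)=U(\Lambda_I(2\pi r))
\]
for $I=\RR_\pm$. Then $U$ extends to a representation of $\uMob$ commuting with $\Sigma$, for which this formula holds for all $I$.
Moreover $\Ad U(g)(\R(I))=\R(gI)$ if $g$ is joined to the identity by a path keeping $I$ inside $\RR$.
\end{lemma}
\begin{proof}
This is the argument of \cite[Theorem 1.4]{GLW98} and \cite[Lemma 3.1]{MT19}.
The inclusions of $\R(0,1)$ in $\R(0,\infty)$ and in $\R(-\infty,1)$ are half-sided modular, with opposite signs.
By (M2), the modular groups of each pair satisfy the commutation relations of the corresponding $\Lambda_I$.
These relations preserve the sum of the two parameters, so they survive multiplication by $\Sigma$, which commutes
with all modular groups. The relation for the two half-lines holds in the affine group.
Three one-parameter groups with these relations generate a representation of $\uMob$ \cite[Lemma 1.1]{GLW98}.
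For bounded $I$, the element $g$ is an affine map times some $\Lambda_I(s)$, which gives covariance.
Half-lines are exhausted by bounded intervals.
\end{proof}

\subsection{Haag-Kastler nets}

A \textbf{net} $(\A,U,\Omega)$ assigns a von Neumann algebra $\A(O)$ on a Hilbert space $\H$ to each double cone $O\subset\RR^d$.
For an open set $X$ we put $\A(X)=\bigvee_{O\subset X}\A(O)$, and we write $\Delta_X,J_X,H(X)$ for the objects attached to $\A(X)$.
\begin{enumerate}[{(HK}1{)}]
\item \textbf{Isotony:} $\A(O_1)\subset\A(O_2)$ if $O_1\subset O_2$.
\item \textbf{Locality:} algebras of spacelike separated double cones commute.
\item \textbf{Poincar\'e-dilation covariance:} $U$ is a strongly continuous unitary representation of $\bP$ with $\Ad U(g)(\A(O))=\A(gO)$.
\item \textbf{Positive energy:} $T(a):=U(\tau_a)=e^{iP\cdot a}$ has joint spectrum in $\overline{V_+}$.
\item \textbf{Vacuum:} $\Omega$ is fixed by $U$, spans the translation invariant vectors, and is cyclic for each $\A(O)$.
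\item \textbf{Bisognano-Wichmann property for wedges:} $\Delta_W^{ir}=U(\Lambda_{-2\pi r})$, and $J_W$ implements $j$, namely
$J_W\A(O)J_W=\A(jO)$ and $J_WU(g)J_W=U(jgj)$.
\item \textbf{Bisognano-Wichmann property for the light cone:} $\Omega$ is separating for $\A(V_+)$, and
$\Delta_{V_+}^{ir}=U(\delta_{e^{-2\pi r}})$.
\end{enumerate}
These are the axioms of \cite{MT19}, with the action of $J_W$ included in (HK6).
They imply $\A(W')=\A(W)'$ and the analogue of (HK7) for $V_-$.
By continuity of dilations, $\A(X)$ is generated by the $\A(O)$ with $O\Subset X$.

The net is \textbf{conformally covariant} if $U$ extends to $G$ and $\A$ extends to an isotonous, local, $G$-covariant
net on diamonds. In this case (HK6) and (HK7) are automatic \cite{BGL93}.

Let $\hat\A(O)$ be the intersection of the algebras $\A(B)$ over all forward and backward half-bands $B\supset O$.
If a double cone lies in a wedge or a light cone, there is a half-band between the two.
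Hence $(\hat\A,U,\Omega)$ is again a net, with the same algebras as $\A$ for half-bands, wedges and light cones, and
$\A(O)\subset\hat\A(O)\subset\A(O')'$. In particular $\hat\A=\A$ if Haag duality holds.

We also consider two analogues of the additional conditions of \cite{MT19}.
\begin{enumerate}[{(HK8}a{)}]
\item The inclusion $\A(O_{e_0})\subset\A(O_n)$ of the unit double cone algebra in a half-band algebra is an HSMI.
\item \textbf{Lightlike strong additivity:} if $O=(V_++p)\cap(V_-+q)$, $\alpha<t(p)$ and $\beta>t(q)$, then
\[
\A(O)=\A\big((V_++p)\cap\{t<\beta\}\big)\cap\A\big((V_-+q)\cap\{t>\alpha\}\big).
\]
\end{enumerate}
Condition (HK8a) does not prescribe the image of $\A(O_{e_0})$ under the modular group.

\section{Proof of conformal covariance}\label{nets}

In this section (HK1)--(HK7) are assumed. For $0\ne b\in\overline{V_+}$ we have $\delta_\l O_b=O_{b/\l}$, so
$\A(O_b)\subset\A(V_+)$ is an HSMI. We denote the group given by (M2) by $S(sb)=e^{-isK(b)}$.
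By (M1) and uniqueness, this notation is consistent under rescaling of $b$, and for $m\in\bL$
\begin{equation}\label{eq:S}
\begin{gathered}
\Ad S(b)(\A(V_+))=\A(O_b),\qquad \Ad U(m)(S(b))=S(b^m),\\
\Delta_{O_b}^{ir}\Delta_{V_+}^{-ir}=S\big((1-e^{2\pi r})b\big).
\end{gathered}
\end{equation}

\begin{proposition}\label{pr:sch}
There is a unitary representation $U_n$ of $\bQ$ which agrees with $U$ on $\bN$, on the $\sigma_\l$ and on the affine subgroup of $\uMob$,
and satisfies $U_n(\k_{sn})=S(sn)$.
Let $X$ be a half-band of direction $n$, or a translate of $W$, $W'$ or $V_\pm$. Then
$\Ad U_n(g)(\A(X))=\A(gX)$ whenever $g$ is joined to the identity by a path keeping $X$ inside $\RR^d$.
\end{proposition}
\begin{proof}
By (HK6) and (HK7), Lemma \ref{lm:line} applies to $\R(I)=\A(R(I))$ with $\Sigma(r)=U(\sigma_{e^{2\pi r}})$.
It gives a representation $U_n$ of $\uMob\times\RR_+$.
The factors $\Sigma$ cancel in $\Delta_{O_n}^{ir}\Delta_{V_+}^{-ir}$, so \eqref{eq:S} shows that $U_n(\k_{sn})=S(sn)$.

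To obtain a representation of $\bQ$ we need
\begin{equation}\label{eq:heis}
U_n(g)U(h)U_n(g)^*=U(ghg^{-1}),\qquad h\in\bN .
\end{equation}
This holds if $g$ is affine or $g=\sigma_\l$. It also holds for $g=\k_{sn}$ and $h\in\bN_0$: since $h$ fixes $n$, both sides
equal $U(h)$ by \eqref{eq:S}. Now let $g\in\uMob$ be close to the identity.
For $\alpha=0$ and for $\alpha=1$ we can write $g=p\,\k_{sn}\tau_{-\alpha\nb}$ with $p$ affine.
Hence \eqref{eq:heis} holds for $h\in\tau_{\alpha\nb}\bN_0\tau_{-\alpha\nb}$.
These two subgroups generate $\bN$, so \eqref{eq:heis} holds for $g$ near the identity, and then for all $g$.

The forward half-bands of direction $n$ and the translates of $W$ and $V_+$ have the form $hR(I)$ with $h\in\bN$.
Their covariance follows from Lemma \ref{lm:line} and \eqref{eq:heis}.
In particular $\Ad S(-sn)$ maps $\A(W)$ into itself for $s\ge0$, so $J_WS(sn)J_W=S(-sn)$ by (M1).
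Thus $J_WU_n(g)J_W=U_n(jgj)$, and conjugation by $J_W$ gives covariance for the remaining regions.
\end{proof}

By Lorentz covariance there is such a representation $U_c$ for each null vector $c$.
If $b$ is a real multiple of $c$ and $a$ is small, \eqref{eq:bruhat} is a relation in the Schr\"odinger group of direction $c$. Therefore
\begin{equation}\label{eq:ST}
S(b)T(a)=T(\k_b(a))\,U(m(a,b))\,S(\k_a(b)).
\end{equation}

\begin{lemma}\label{lm:linear}
Suppose that $S(n)$ and $S(\nb)$ commute. Then there is a strongly continuous unitary representation $S^\sharp$ of $\RR^d$
with $S^\sharp(c)=S(c)$ for all null $c$, and $\Ad U(m)(S^\sharp(b))=S^\sharp(b^m)$ for $m\in\bL$.
\end{lemma}
\begin{proof}
The group $\bL$ is transitive on pairs of non-parallel null vectors, so all the $S(c)$ with $c$ null commute.
For $b\in V_+$, the null vectors $c$ such that $b-c$ is null form a round $(d-2)$-sphere in the rest frame of $b$,
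with antipodal map $c\mapsto b-c$. On this sphere put $\Gamma(b,c)=S(b-c)S(c)$.
It takes equal values at antipodal points. We claim that it does not depend on $c$.

Apply \eqref{eq:ST} twice and move the factors $U(m)$ to the left by \eqref{eq:S}.
The same computation can be made in $G$, where the decomposition \eqref{eq:bruhat} is unique. So for small $a$
\[
\Gamma(b,c)\,T(a)=T(\k_b(a))\,U(m(a,b))\,\Gamma(\k_a(b),\k_a(c)),
\]
and the first two factors on the right do not depend on $c$.
Take $b=e_0$ and $a=\epsilon e_2$. Then $\k_a$ fixes $n$ and $\nb$, and $b_\epsilon:=\k_a(e_0)=(e_0+\epsilon e_2)/(1-\epsilon^2)$.
From $\Gamma(e_0,n)=\Gamma(e_0,\nb)$ we obtain $\Gamma(b_\epsilon,n)=\Gamma(b_\epsilon,\nb)$.
The angle $\theta$ between $n$ and $\nb$ on the sphere of $b_\epsilon$ satisfies $n\cdot\nb=\frac14b_\epsilon^2(1-\cos\theta)$,
that is, $\cos\theta=-1+2\epsilon^2$.
By $\bL$-covariance, $\Gamma(b,c)=\Gamma(b,c')$ whenever the angle between $c$ and $c'$ is close enough to $\pi$.
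Two nearby points are both nearly antipodal to a third one, so $\Gamma(b,\cdot)$ is locally constant.
The sphere is connected because $d\ge3$, and the claim follows.

Put $S^\sharp(b)=\Gamma(b,c)$ on $V_+$ and $S^\sharp=S$ on its boundary.
Given $b\in\overline{V_+}$ and a null $c$, write $b=\alpha c+c'$ with $\alpha\ge0$ and $c'$ null or zero. Then
$S^\sharp(b)S(c)=S(c')S((\alpha+1)c)=S^\sharp(b+c)$.
Hence $S^\sharp$ is additive on $\overline{V_+}$ and extends to a representation of $\RR^d$.
It is continuous along a basis of null vectors, and covariance follows from \eqref{eq:S}.
\end{proof}

\begin{lemma}\label{lm:conf}
If $S(n)$ and $S(\nb)$ commute, then $\hat\A$ is conformally covariant, with $U(\k_b)=S^\sharp(b)$.
\end{lemma}
\begin{proof}
Near the identity of $G$ define $U(\tau_am\k_b)=T(a)U(m)S^\sharp(b)$.
This is compatible with left multiplication by small elements of $\bP$. By \eqref{eq:ST} and Lemma \ref{lm:linear},
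it is also compatible with left multiplication by $\k_{sc}$, for $c$ null and $s$ small.
Every small $\k_b$ is a product of $d$ such elements, so we have a local representation.
It extends to the universal cover of $G$, and descends to $G$ because $U$ is trivial on the rotation by $2\pi$.

Put $\A_0(gV_+)=\Ad U(g)(\A(V_+))$. This is well defined because $\bL$ preserves $\A(V_+)$.
It is isotonous because $T(a)$ and $S^\sharp(b)$ map $\A(V_+)$ into itself for $a,b\in\overline{V_+}$.
By construction $\A_0$ and $\A$ agree on forward half-bands.
Since $\k_{-n}W=R(-1,0)$, Proposition \ref{pr:sch} shows that they agree on $W$, hence on all wedges.
Since $\k_nW'$ is a backward half-band, they also agree on backward half-bands.
Every diamond and its causal complement are a conformal image of $(W,W')$, so $\A_0$ is local.

It remains to prove $\A_0(O)=\hat\A(O)$ for $O=O_{e_0}$. The inclusion $\subset$ follows from isotony.
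For the converse, consider the half-bands
\[
B^+=V_+\cap\{t<1\},\qquad B^-=(V_-+e_0)\cap\{v>0\}.
\]
Both contain $O$, and both lie in the wedge $W+\nb$.
The modular group of $\A_0(O)$ is $U(g_r)$ with $g_r=\k_{e_0}\delta_{e^{-2\pi r}}\k_{-e_0}$.
For $r\le0$ we have $g_rB^+=O_{n+(1-e^{2\pi r})\nb}\subset B^+$. The reflection $x_0\mapsto1-x_0$ then gives $g_rB^-\subset B^-$ for $r\ge0$.
Hence
\[
\N=\bigvee_{r\in\RR}\Ad U(g_r)\big(\A(B^+)\cap\A(B^-)\big)
\]
satisfies $\A_0(O)\subset\N\subset\A(W+\nb)$.
So $\Omega$ is cyclic for $\N'$, and $\N'\subset\A_0(O)'$ is invariant under the modular group of $\A_0(O)'$.
By (M3), $\N=\A_0(O)$. Since $\hat\A(O)\subset\N$, this finishes the proof.
\end{proof}

\begin{theorem}\label{th:net}
Let $d\ge3$ and let $(\A,U,\Omega)$ satisfy (HK1)--(HK7).
\begin{enumerate}[(i)]
\item $\hat\A$ is conformally covariant if and only if $S(n)$ and $S(\nb)$ commute, and this holds if and only if
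$\Ad S(sn)(\A(O_\nb))\subset\A(O_\nb)$ for all $s\ge0$.
\item $\A$ is conformally covariant if and only if (HK8a) holds.
\item (HK8b) implies (HK8a).
\end{enumerate}
\end{theorem}
\begin{proof}
(i) If $\hat\A$ is conformally covariant, then $S(c)=U(\k_c)$ for null $c$ by the last formula in \eqref{eq:S}.
So these operators commute and the stated inclusion holds.
Suppose that the inclusion holds. By (M1), $\Delta_{O_\nb}^{ir}$ and $\Delta_{V_+}^{ir}$ act in the same way on $S(sn)$.
By \eqref{eq:S}, the groups $S(s'\nb)$ and $S(sn)$ then commute. Finally, commutation implies conformal covariance of $\hat\A$ by Lemma \ref{lm:conf}.

(ii) Note first that the equality
\begin{equation}\label{eq:move}
\Ad S(n)(\A(O_\nb))=\A(O_{e_0})
\end{equation}
implies (HK8a), because $S(n)$ then carries the HSMI $\A(O_\nb)\subset\A(V_+)$ to the inclusion in (HK8a).
If $\A$ is conformally covariant, \eqref{eq:move} holds.

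Assume (HK8a), and let $S_1$ be the group which (M2) attaches to that inclusion.
Multiplying modular groups gives $S(se_0)=S_1(s)S(sn)$ for $s<1$.
All three are one-parameter groups, so $S_1$ commutes with $S(sn)$, and hence so does $S(s'e_0)$.
By Lorentz covariance, $S(b)$ commutes with $S(c)$ for all timelike $b$ and null $c$.
As $\epsilon\downarrow0$, the algebras $\A(O_{\nb+\epsilon n})$ increase to $\A(O_\nb)$.
By (M4) and \eqref{eq:S}, $S(\nb)$ commutes with $S(n)$. Thus $\hat\A$ is conformally covariant.

To see that $\A=\hat\A$, it suffices to prove $S(e_0)=S^\sharp(e_0)$.
Apply Lemma \ref{lm:line}, with $\Sigma=1$, to the double cones and light cones with tips on the $x_0$-axis.
We obtain a representation of $\uMob$ in which $\k_{se_0}$ is represented by $S(se_0)$.
Lemma \ref{lm:conf} gives a second one, in which it is represented by $S^\sharp(se_0)=S(sn)S(s\nb)$.
The two agree on the affine group. Therefore $C(s)=S^\sharp(se_0)^*S(se_0)$ satisfies, by \eqref{eq:bruhat},
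\[
T(-\alpha e_0)\,C(s)\,T(\alpha e_0)=C\Big(\frac s{1+s\alpha}\Big)
\]
for small $s,\alpha$. The two factors of $C$ commute, so $C$ is a one-parameter group.
Comparing $C(2s)$ with $C(s)^2$ gives $C\big(\frac{2s}{1+2s\alpha}\big)=C\big(\frac{2s}{1+s\alpha}\big)$.
Hence $C$ is trivial on an interval, and so everywhere.

(iii) Let $O\Subset V_+$, and take $\alpha>0$ in (HK8b).
By Proposition \ref{pr:sch}, $\Ad S(n)$ carries the two half-band algebras in (HK8b) to two such algebras for the double cone $\k_nO$.
So $\Ad S(n)(\A(O))=\A(\k_nO)$. Taking the union over $O\Subset O_\nb$ gives \eqref{eq:move}.
\end{proof}

\section{Nets generated by fields}\label{fields}

\subsection{The timelike commutation relation}

Let $(\A,U,\Omega)$ satisfy (HK1)--(HK6). Let $\F$ be a real vector space of Hermitian Wightman fields on $\H$ with vacuum $\Omega$,
closed under derivatives. We assume that $\F$ is spanned by multiplets $\phi_\rho$, where $\rho$ runs through a real finite-dimensional
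representation $F$ of the Lorentz group, with
\[
\Ad U(m)(\phi_\rho(x))=\l^\g\phi_{\Lambda\rho}(mx),\qquad m=\l\Lambda\in\bL .
\]
The number $\g>0$ is the dimension of the multiplet. We say that $\rho$ has weight $w$ if $\Lambda_s\rho=e^{ws}\rho$; weights are integers.
We make the following regularity assumptions.
\begin{enumerate}[{(W}1{)}]
\item For each field there is $l$ such that $(1+P_0)^{-l}\phi_\rho(0)(1+P_0)^{-l}$ is bounded.
Then $\phi_\rho(f)$ preserves $C^\infty(P_0)$ and is bounded by a power of $1+P_0$ \cite{FH81}.
\item For real $f$ supported in $O$, the closure $\overline{\phi_\rho(f)}$ is affiliated with $\A(O)$.
\item For a subset of the multiplets, called the \textbf{generators}, these closures are self-adjoint and generate $\A(O)$.
\end{enumerate}
In this setting (HK6) is the theorem of Bisognano and Wichmann \cite{BW76}.
Let $\D$ be the dense space obtained by applying to $\Omega$ polynomials in fields smeared with compactly supported functions.
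We omit the index $\rho$ when it plays no role. Consider the following condition.
\begin{itemize}
\item[(TC)] For every generator $\phi$ of dimension $\g$, every real $g\in C_c^\infty(V_-)$ and every $z\in\A(V_+)$,
\[
\<\phi(g)\Omega,z\Omega\>=e^{2\pi i\g}\<z^*\Omega,\phi(g)\Omega\>.
\]
\end{itemize}

\begin{proposition}\label{pr:tc}
(HK7) is equivalent to (TC). If they hold, then $J_{V_+}\phi(x)\Omega=e^{i\pi\g}\phi(-x)\Omega$ for every multiplet in $\F$.
\end{proposition}
\begin{proof}
Put $\M=\A(V_+)$ and $\nabla^{ir}=U(\delta_{e^{-2\pi r}})$.
Let $f\in C_c^\infty(V_+)$ be real, $g(x)=f(-x)$ and $\xi=\phi(f)\Omega\in H(\M)$.
By the spectrum condition, $\l^\g\phi(\l x)\Omega$ continues analytically to $\mathrm{Im}\,\l>0$ for $x\in V_+$. Hence
\[
\eta:=\nabla^{1/2}\xi=e^{i\pi\g}\phi(g)\Omega .
\]
Condition (TC) says that $\<\eta,z\Omega\>=\<z^*\Omega,\eta\>$ for $z\in\M$.
Under (HK7) we have $\eta=J_{V_+}\xi\in H(\M')$. This gives (TC), and by translation covariance the formula for $J_{V_+}$.

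Assume (TC) and let $\phi$ be a generator. Let $e\in\M$ be the projection onto $\overline{\M'\Omega}$.
Replacing $z$ by $(1-e)z$ shows that $(1-e)\eta=0$.
The space $e\H$ is invariant under $T(a)$ for $a\in V_-$, hence under all translations by the spectrum condition. So it contains $\xi$.
For $z'\in\M'$ we have $\overline{\phi(f)}z'\Omega=z'\xi\in e\H$.
By smearing $z'$ with translations in $V_-$, we see that $\M'\Omega$ contains a core for every power of $P_0$ on $e\H$.
By (W1), $e$ commutes with $\phi(f)$ on $C^\infty(P_0)$, hence with its closure.
Being translation invariant, $e$ commutes with the whole net, so $e=1$.
Thus $\Omega$ is separating for $\M$, and $\M'\Omega$ is a core for $\overline{\phi(f)}$.

The group $\nabla^{ir}$ commutes with $\Delta=\Delta_\M$ and $J=J_\M$.
Since $\xi\in H(\M)$ and $\eta\in H(\M')$,
\[
\Delta^{-1/2}\nabla^{1/2}\xi=J\eta=\nabla^{-1/2}J\xi=\nabla^{-1/2}\Delta^{1/2}\xi .
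\]
By the joint spectral theorem, $u=\nabla^{-ir}\Delta^{ir}$ fixes $\xi$. It also fixes $\Omega$ and normalizes $\M'$.
So it commutes with $\overline{\phi(f)}$ on the core $\M'\Omega$. By (W3) it commutes with $\M$, and $u=1$.
\end{proof}

Assume (TC) from now on, and put
\[
\Theta=J_{V_+}J_W,\qquad Z=\Theta^2=J_{V_+}J_{V_-}.
\]
By (M1), both $J_{V_+}$ and $J_W$ invert $S(sn)$ and $T(sn)$, so $\Theta$ commutes with these groups. It also commutes with $P^2$.
The operator $Z$ commutes with $U$, hence with $S(c)$ for every null $c$.
Analytic continuation of the boosts gives $J_W\phi_\rho(x)\Omega=(-1)^w\phi_\rho(jx)\Omega$ for $\rho$ of weight $w$. Therefore
\begin{equation}\label{eq:theta}
\Theta\phi_\rho(x)\Omega=e^{i\pi(\g+w)}\phi_\rho(-jx)\Omega,\qquad Z\phi_\rho(x)\Omega=e^{2\pi i\g}\phi_\rho(x)\Omega .
\end{equation}
Let $\H_\g=\ker(Z-e^{2\pi i\g})\cap\Omega^\perp$.

\begin{definition}
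The dimension $\g$ is \textbf{non-resonant} if $\H_\g$ is the closed span of the vectors $\psi(f)\Omega$ of finitely many
multiplets $\psi$ in $\F$, and $P^2$ has no kernel in $\H_\g$.
\end{definition}

Suppose that the vectors $\psi(f)\Omega$, $\psi\in\F$, span $\Omega^\perp$, as is usual in the physics literature, and that there are no massless particles.
Then by \eqref{eq:theta}, $\g$ is non-resonant whenever the fields with dimension in $\g+\ZZ$ are combinations of derivatives of finitely many fields.

We call a field \textbf{generalized free} if its Fourier transform vanishes at all spacelike momenta.
This is the criterion of Greenberg and Robinson \cite{Gre62,Rob62} for the commutator to be a multiple of the identity.

\subsection{Commutators with the special conformal generators}

By a \textbf{wave} we mean a continuous linear map $u:C_c^\infty(\RR^d)\to\Omega^\perp$ which intertwines translations.
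We write it as $u(x)$, and define its dimension and weight as for $\phi_\rho(x)\Omega$.

For a null vector $c$, let $\H_c^\infty\subset C^\infty(P_0)$ be the Fr\'echet space of smooth vectors of $U_c$.
By Lemma \ref{lm:smooth}, $\D\subset\H_c^\infty$.
Fix a generator $\phi$ of dimension $\g$. By (W1) we can define continuous sesquilinear forms on $\H^\infty_c$ by
\[
X^k_{c,\rho}(0)=\frac{d^k}{ds^k}\Big|_{s=0}S(sc)\phi_\rho(0)S(sc)^*,\qquad X^k_{c,\rho}(x)=T(x)X^k_{c,\rho}(0)T(x)^* .
\]
They are homogeneous of degree $k$ in $c$. By \eqref{eq:S}, they have dimension $\g-k$ and are jointly Lorentz covariant in $(c,\rho,x)$.

\begin{lemma}\label{lm:X}
\begin{enumerate}[(a)]
\item $u^k_{c,\rho}(f):=X^k_{c,\rho}(f)\Omega$ is a wave with values in $\H_\g$, and it vanishes for $k>\g$.
If $f$ is real and supported in a forward half-band $B$ of direction $c$, then $u^k_{c,\rho}(f)\in H(B)$.
\item If $f\in C_c^\infty(W)$, $\Psi\in\D$ and $\Phi$ is a polynomial in fields localized in $W'$, then
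$\<\Psi,X_n^k(f)\Phi\Omega\>=\<\Phi^*\Psi,u^k_n(f)\>$.
\item If $f\in C_c^\infty(V_+)$ is real and $s\ge0$, then $S(sn)\phi_\rho(f)\Omega$ is a finite sum of vectors $u^k_{n,\rho'}(f')$,
with $f'$ real and supported in $\k_{sn}(\supp f)$.
\item For $\Psi,\Psi'\in\D$, the function $\<\Psi,X^k_c(x+\l c)\Psi'\>$ and each of its derivatives in $x$ tend to $0$ as $\l\to\pm\infty$.
They are bounded by polynomials in $x$, uniformly in $\l\in\RR$ and in $c=(1,\omega)$, $\omega\in S^{d-2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may take $c=n$. For $1+st>0$ we have in $\bQ$ the relation $\k_{sn}\tau_x=\tau_{x_s}\k_{s_xn}m$, with $x_s=\k_{sn}(x)$, $s_x=s(1+st)$ and $m\in\bL$. Hence
\begin{equation}\label{eq:finite}
S(sn)\phi_\rho(x)S(sn)^*=T(x_s)\,S(s_xn)\phi_{\rho(s,x)}(0)S(s_xn)^*\,T(x_s)^*,
\end{equation}
where $\rho(s,x)\in F$ is smooth and $\rho(0,x)=\rho$.
The $k$-th derivative of the right side at $s=0$ is $X^k_{n,\rho}(x)$ plus real differential operators applied to the $X^i_n(x)$ with $i<k$.
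By induction, $X^k_n(f)$ is a finite sum of forms
\begin{equation}\label{eq:deriv}
\frac{d^i}{ds^i}\Big|_{s=0}S(sn)\phi_{\rho'}(f')S(sn)^*,
\end{equation}
where $f'$ is obtained from $f$ by a real differential operator.

(a) Applied to $\Omega$, \eqref{eq:deriv} gives $(-iK(n))^i\phi_{\rho'}(f')\Omega$.
By Lemma \ref{lm:smooth} this is a vector depending continuously on $f$. It lies in $\H_\g$ because $Z$ commutes with $S(sn)$.
The support of $f$ lies in a smaller half-band, which $\k_{sn}$ keeps inside $B$ for small $|s|$.
By Proposition \ref{pr:sch}, $S(sn)\phi_{\rho'}(f')\Omega\in H(B)$ for such $s$, and so are its derivatives.
The vanishing for $k>\g$ is Lemma \ref{lm:twist}(a).

(b) We may take $f$ real. For small $|s|$, the self-adjoint operator $A=S(sn)\overline{\phi_{\rho'}(f')}S(sn)^*$ is affiliated with $\A(W)$ by the same argument,
and its domain contains $\D$. Its spectral projections commute with the closure of every field $\psi(h)$ localized in $W'$.
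So $\<A\Psi_1,\psi(h)\Psi_2\>=\<\psi(\bar h)\Psi_1,A\Psi_2\>$ on $\D$.
Move the factors of $\Phi$ across one at a time, and differentiate in $s$.

(c) By (a), $S(sn)\phi_\rho(0)\Omega=\sum_{k\le\g}\frac{s^k}{k!}u^k_{n,\rho}(0)$ as functionals on $\H_n^\infty$.
Insert this in \eqref{eq:finite}, integrate against $f$ and change variables from $x$ to $x_s$.

(d) The operators $K(n)$ and $P_\mu$ commute with $T(\l n)$. So each of the functions is a finite sum of terms
$\<A_1T(-x)\Psi,\phi(\l n)A_2T(-x)\Psi'\>$, where $A_1,A_2$ are polynomials in $K(n)$ and $P_\mu$.
By (W1), the forms $\phi(\l n)$ are bounded uniformly in $\l$ relative to a power of $P_0$.
They tend to $0$ by Lemma \ref{lm:cluster}(c). Translations act on $\H_n^\infty$ with polynomial growth.
Uniformity in $\omega$ holds because the orbit of a vector of $\D$ under rotations is bounded in $\H_n^\infty$, by Lemma \ref{lm:smooth}.
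\end{proof}

In a conformal theory $X^k_c$ is a polynomial in $c$. The next lemma identifies the obstruction to this.

\begin{lemma}\label{lm:poly}
Suppose that $\g$ is non-resonant and that $\F$ contains no nonzero generalized free field.
Then $c\mapsto u^k_{c,\rho}(f)$ is the restriction to the null cone of a homogeneous polynomial of degree $k$.
\end{lemma}
\begin{proof}
\emph{Step 1: the dependence on $c$ is rational.}
The momentum spectrum of $\H_\g$ is carried by the single $\bL$-orbit $V_+$.
So the representation of $\bP$ on $\H_\g$ is induced from a representation $\E$ of the stabilizer $\mathrm{SO}(d-1)$ of $e_0$,
and $\H_\g$ consists of sections of a vector bundle over $V_+$ with fibre $\E$.
A wave has the form $u(f)(p)=\hat f(p)\mathsf u(p)$. For a Lorentz multiplet of waves with a scaling dimension, $\mathsf u$ is covariant.
By non-resonance, $\E$ is spanned by the values at $e_0$ of the sections of finitely many fields. In particular $\dim\E<\infty$.

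The stabilizer in $\bL$ of the ray through $c$ is also transitive on $V_+$.
Hence the section $\mathsf u(c,p)$ of $u^k_c$ can be chosen smooth in $p$ and exactly covariant in $(c,p)$.
The map $\omega\mapsto\mathsf u((1,\omega),e_0)\in\mathrm{Hom}(F,\E)$ is $\mathrm{SO}(d-1)$-equivariant with values in a finite-dimensional representation.
It is therefore a finite sum of spherical harmonics. Let $N$ be the maximum of $k$ and their degrees.
By covariance,
\[
\mathsf y(c,p)=(c\cdot p)^{N-k}\,\mathsf u(c,p)
\]
is for each $p$ a homogeneous polynomial of degree $N$ in $c$. We regard it as a traceless symmetric tensor $\mathsf y(p)$ of rank $N$.
If $N=k$ we are done, so assume $N>k$.

For $q^2\ne0$, let $\Pi(q)$ be the operation of restricting a symmetric tensor to $q^\perp$ and removing its traces there.
A power of $q^2$ times $\Pi(q)$ is polynomial in $q$.
Since $\Pi(e_0)\mathsf y(e_0)$ is the spherical harmonic of degree $N$, we have $\Pi(p)\mathsf y(p)\neq0$.

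\emph{Step 2: a derivative of $X^k_c$ is a field.}
The equivariant map $\mathsf y(e_0)$ factors equivariantly through the sections at $e_0$ of the finitely many fields.
Every $\mathrm{SO}(d-1)$-equivariant map between finite-dimensional Lorentz representations is the value at $e_0$ of a Lorentz covariant polynomial in $p$.
All dimensions involved differ by integers, by \eqref{eq:theta}.
So with $M=\sqrt{P^2}$ and a large integer $\nu$,
\begin{equation}\label{eq:YY}
M^{2\nu}\partial_c^{N-k}u^k_{c,\rho}(x)=Y_{c,\rho}(x)\Omega+M\,Y'_{c,\rho}(x)\Omega .
\end{equation}
Here $Y,Y'$ are multiplets in the complexification of $\F$, homogeneous polynomials of degree $N$ in $c$.
The dimension of $Y$ is $\g+N-2k+2\nu$, and that of $Y'$ is one less.

Take $c=n$, $x=0$ and $\rho$ of weight $w$, so that $Y_{n,\rho}$ and $Y'_{n,\rho}$ have weight $w+N$.
By \eqref{eq:theta} and the commutation properties of $\Theta$, the left side of \eqref{eq:YY} and its first term on the right
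are eigenfunctionals of $\Theta$ with eigenvalue $e^{i\pi(\g+w)}$. The last term has the opposite eigenvalue, so it vanishes.
By covariance it vanishes for all $c$.

Put $\Xi_c=(-\Box)^\nu\partial_c^{N-k-1}X^k_c$. We claim that
\begin{equation}\label{eq:total}
Y_c=\partial_c\,\Xi_c\qquad\text{as forms on }\D .
\end{equation}
It suffices to take $c=n$ and test functions $f\in C_c^\infty(W)$. Let $D$ be the difference of the two sides, smeared with $f$.
Then $D\Omega=0$. For $\Psi,\Psi'\in\D$, Lemma \ref{lm:X}(b) and locality give $\<\Psi,D\,T(a)\Psi'\>=0$ for $a$ in an open set.
Translations belong to $\bQ$ and have positive spectrum, so $a\mapsto T(a)\Psi'\in\H_n^\infty$ is the continuous boundary value of a function holomorphic in the forward tube.
Hence the matrix element vanishes for all $a$, which proves \eqref{eq:total}.

\emph{Step 3: vanishing at spacelike momenta.}
Fix $\Psi,\Psi'\in\D$, and let $\hat Y$ and $\hat\Xi_c$ be the Fourier transforms of the matrix elements between them.
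Let $h$ be a test function supported in the spacelike momenta, $\beta\in C^\infty(S^{d-2})$, and $\chi\in C_c^\infty(\RR)$ with $\int\chi=1$.
With $c=(1,\omega)$ consider
\[
I_\epsilon=\int d\omega\,\beta(\omega)\int dq\ \hat Y_c(q)\,h(q)\,\epsilon^{-1}\chi(c\cdot q/\epsilon).
\]
By \eqref{eq:total}, the inner integral is a constant times $\int dq\,\hat\Xi_c(q)h(q)\chi_1(c\cdot q/\epsilon)$, where $\chi_1(s)=s\chi(s)$.
In position space this is
\[
\int d\l\int dx\ \tilde\chi_1(\l)\,\tilde h(x)\,\<\Psi,\Xi_c(x+\epsilon^{-1}\l c)\Psi'\>,
\]
with Schwartz functions $\tilde\chi_1,\tilde h$. By Lemma \ref{lm:X}(d) and dominated convergence, $I_\epsilon\to0$ as $\epsilon\to0$.

On the other hand, for spacelike $q$ the function $\omega\mapsto c\cdot q$ has only regular zeros.
Integrating over $\omega$ first, we obtain test functions of $q$ which converge in $C_c^\infty$. Thus
\[
0=\lim_{\epsilon\to0}I_\epsilon=\int dq\ h(q)\,\big(\hat Y(q),\mathsf m_\beta(q)\big),\qquad
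\mathsf m_\beta(q)=\int d\omega\,\beta(\omega)\,\delta(c\cdot q)\,c^{\otimes N},
\]
where the bracket denotes contraction of the tensor indices.
As $\beta$ varies, $\mathsf m_\beta(q)$ spans the same space as the $c^{\otimes N}$ with $c$ null and orthogonal to $q$.
Since $q^\perp$ is Lorentzian of dimension $d-1\ge2$, this is the space of all traceless symmetric tensors of rank $N$ on $q^\perp$.
Locally in $q$, finitely many $\mathsf m_\beta$ form a smooth frame of it. Hence $\Pi(q)\hat Y(q)=0$ for spacelike $q$.

Let $Y^\sharp$ be the field obtained from $Y$ by applying the differential operator whose symbol is a large power of $q^2$ times $\Pi(q)$.
Its Fourier transform vanishes at spacelike momenta, and $Y^\sharp\Omega\ne0$ by Step 1.
The real or the imaginary part of one of its components is a nonzero generalized free field in $\F$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lm:loc}
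Under the hypotheses of Lemma \ref{lm:poly}, $u^k_{n,\rho}(f)\in H(O_\nb)$ for every real $f\in C_c^\infty(O_\nb)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lm:poly}, $u^k_{c,\rho}=u_{c^{\otimes k}\otimes\rho}$ for a multiplet of waves $u_\zeta$, indexed by the real Lorentz representation
$F_k=\mathrm{span}\{c^{\otimes k}: c\text{ null}\}\otimes F$.
Let $F_k^0$ be the space of $\zeta$ such that $u_\zeta(f)\in H(B)$ for every forward half-band $B$ of direction $\nb$ and every real $f\in C_c^\infty(B)$.
By covariance it suffices to test this for $B=O_\nb$, and $F^0_k$ is invariant under the stabilizer of the ray through $\nb$.
It contains $\nb^{\otimes k}\otimes F$ by Lemma \ref{lm:X}(a).
Write $\ell_{a,b}x=(b\cdot x)a-(a\cdot x)b$.
We show that $F_k^0$ is invariant under the remaining Lorentz generators $\ell_{n,e}$, $e\perp n,\nb$.
It is then Lorentz invariant, hence equal to $F_k$, which proves the lemma.

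Consider the following component of the Pauli-Lubanski tensor, written with skew-adjoint generators:
\[
\mathsf W=(iP\cdot\nb)\,dU(\ell_{n,e})+(iP\cdot n)\,dU(\ell_{e,\nb})+(iP\cdot e)\,dU(\ell_{\nb,n}).
\]
On a multiplet of waves the orbital terms cancel, and
\begin{equation}\label{eq:PL}
\mathsf Wu_\zeta=\partial_\nb u_{\ell_{n,e}\zeta}+\partial_nu_{\ell_{e,\nb}\zeta}+\partial_eu_{\ell_{\nb,n}\zeta}.
\end{equation}
In the rest frame the Pauli-Lubanski tensor is $M$ times the spin. As $\dim\E<\infty$, $\mathsf W$ is bounded on $\H_\g$ by a multiple of $P_0$.

Let $E$ be the projection onto $\ker(Z-e^{2\pi i\g})$. It commutes with $U$ and $S(\nb)$.
It commutes with $J_{V_+}$ because $J_{V_+}ZJ_{V_+}=Z^{-1}$.
So it preserves $H(V_+)$ and $H(O_\nb)=S(\nb)H(V_+)$.

Let $\zeta\in F_k^0$ and let $f\in C_c^\infty(O_\nb)$ be real.
Choose a smaller half-band $B\supset\supp f$ of direction $\nb$, and a real test function $h$ with $B+\supp h\subset O_\nb$.
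Put $T(h)=\int h(a)T(a)\,da$.
The vector $u_\zeta(f)\in H(B)$ is a limit of vectors $z_i\Omega$, where $z_i$ is self-adjoint, smooth under $\bP$ and localized in a compact subset of $B$.
Each $\mathsf WT(h)z_i\Omega$ lies in $H(O_\nb)$, being a real combination of derivatives of vectors in that space.
Since $\mathsf WT(h)E$ is bounded,
\[
\mathsf WT(h)u_\zeta(f)=\lim_iE\,\mathsf WT(h)z_i\Omega\in H(O_\nb).
\]
Letting $h$ tend to the delta function gives $\mathsf Wu_\zeta(f)\in H(O_\nb)$.

The last two terms of \eqref{eq:PL}, smeared with $f$, also lie in $H(O_\nb)$.
So with $\zeta'=\ell_{n,e}\zeta$ we have $u_{\zeta'}(\partial_\nb f)\in H(O_\nb)$.
As $O_\nb+\l\nb\subset O_\nb$ for $\l>0$, integration gives $(1-T(\l\nb))u_{\zeta'}(f)\in H(O_\nb)$.
Let $\l\to\infty$. By Lemma \ref{lm:cluster}(b), $u_{\zeta'}(f)\in H(O_\nb)$, so $\zeta'\in F_k^0$.
\end{proof}

\begin{theorem}\label{th:fields}
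Let $d\ge3$, and let $(\A,U,\Omega)$ satisfy (HK1)--(HK6) and be generated by fields as in (W1)--(W3).
\begin{enumerate}[(a)]
\item Suppose that every generator is a scalar of dimension $\g<(d+2)/2$.
Then $\A$ is conformally covariant if and only if (TC) holds. In this case the generators are conformal primary fields.
\item Suppose that (TC) holds, and that every generator is such a scalar or has non-resonant dimension.
Then $\hat\A$ is conformally covariant, or $\F$ contains a nonzero generalized free field.
\end{enumerate}
In (b), $\hat\A$ can be replaced by $\A$ if Haag duality holds.
\end{theorem}
\begin{proof}
Conformal covariance implies (HK7), hence (TC). So assume (TC), and in case (b) assume that $\F$ contains no nonzero generalized free field.
Let $\phi$ be a generator, $O\Subset O_\nb$ a double cone, $f\in C_c^\infty(O)$ real and $s\ge0$. Put
\[
A=S(sn)\,\overline{\phi(f)}\,S(sn)^* .
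\]
The wedge $X=W+n=\{t<0,\ v>1\}$ is spacelike to $O_\nb$.
By Proposition \ref{pr:sch}, $\Ad S(-sn)(\A(X))$ is the algebra of a half-band contained in $X$ (of $X$ itself if $s=0$).
So $A$ commutes with $\A(X)$, and by Lemma \ref{lm:cluster}(a), $\A(X)\Omega$ is a core for $A$.

Suppose first that $\phi$ is a scalar with $\g<(d+2)/2$.
The wave $u^1_n$ has dimension $\g-1$ and weight $1$, and it is covariant under $\bN_0$ as a scalar.
It vanishes by Lemma \ref{lm:twist}(b). So $K(n)\phi(0)\Omega=0$, and \eqref{eq:finite} gives $A\Omega=\phi(f_s)\Omega$, where
\[
\phi(f_s)=\int f(x)(1+st)^{-\g}\phi(\k_{sn}x)\,dx .
\]
The function $f_s$ is supported in $\k_{sn}O\subset O_\nb$, so $\overline{\phi(f_s)}$ also commutes with $\A(X)$.
It therefore agrees with $A$ on the core $\A(X)\Omega$. Both operators are self-adjoint, so they are equal.
In case (a) it follows that $\Ad S(n)(\A(O))=\A(\k_nO)$ for all $O\Subset O_\nb$.
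This gives \eqref{eq:move}, and $\A$ is conformally covariant by Theorem \ref{th:net}(ii).
The identity $A=\overline{\phi(f_s)}$ is the transformation law of a primary field under $\k_{sn}$, and $\bP$ and these elements generate $G$.

Now suppose that $\g$ is non-resonant. By Lemmas \ref{lm:X}(c) and \ref{lm:loc}, $A\Omega\in H(O_\nb)$.
Hence $z'\Omega\mapsto z'A\Omega$, $z'\in\A(O_\nb)'$, is a symmetric operator whose closure is affiliated with $\A(O_\nb)$.
It agrees with $A$ on the core $\A(X)\Omega$. As $A$ is self-adjoint, this closure equals $A$.

So for both kinds of generators $A$ is affiliated with $\A(O_\nb)$. By (W3), $\Ad S(sn)(\A(O_\nb))\subset\A(O_\nb)$,
and Theorem \ref{th:net}(i) proves (b).
\end{proof}

\section{Counterexamples}\label{counter}

\subsection{A conserved generalized free current}

We show that (HK1)--(HK7) alone do not suffice in any dimension $d\ge3$, and that the second alternative in Theorem \ref{th:fields}(b) cannot be dropped.
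Choose an irrational $\g\in(\frac d2,\frac d2+1)$. Let $\phi_\mu$ be the Gaussian vector field with two-point measure
\[
(p_\mu p_\nu-p^2\eta_{\mu\nu})\,(p^2)^{\g-d/2-1}\,dp,\qquad p\in V_+ .
\]
It is a local conserved field of dimension $\g$, and the net generated by its Weyl operators satisfies (HK1)--(HK6) and (W1)--(W3).
Its two-point function is an even differential operator applied to $(-x^2+i0x_0)^{1-\g}$.
This gives (TC) for Weyl operators $z$, hence for all $z$.
The modular objects are second quantized. So $Z$ acts as $e^{2\pi ik\g}$ on $k$-particle states, $\H_\g$ is the one-particle space,
and $\g$ is non-resonant.

Suppose that $\hat\A$ were conformally covariant. Then $u^1_{c,\rho}$ would be linear in $c$.
It would thus be a finite Lorentz multiplet of waves of dimension $\g-1$ in $\H_\g$.
This space carries only spin one, so it contains no nonzero scalar wave.
Any other irreducible multiplet has components of highest weight $w\ge1$, which are covariant under $\bN_0$ as scalars.
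They vanish by Lemma \ref{lm:twist}(b), since $\g-2<(d-2)/2$. Hence $u^1=0$, that is, $K(c)\phi_\mu(0)\Omega=0$.
Commuting $K(c)$ through $P^\mu\phi_\mu(0)\Omega=0$ gives the usual identity $(\g-d+1)\,c^\mu\phi_\mu(0)\Omega=0$.
This is impossible for irrational $\g$.

\subsection{The Maxwell field}

For $d\ge5$ the free Maxwell field strength satisfies (TC) by the same computation.
Its one-particle representation does not extend to the conformal group \cite{Sie89}, while the $S(c)$ preserve the one-particle space.
So $S(n)$ and $S(\nb)$ do not commute, although the model has a stress-energy tensor.
By Proposition \ref{pr:sch} it still has a Schr\"odinger symmetry for each null direction.

\subsection{A net with $\A\ne\hat\A$}

Let $\A_\phi$ be the conformal net of the massless free scalar field $\phi$, and let $\A$ be the subnet generated by the $\partial_\mu\phi$.
By Lemma \ref{lm:cluster}(b), $\phi(f)\Omega$ is the weak limit of $(1-T(\l c))\phi(f)\Omega$ as $\l\to\pm\infty$.
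So the two nets have the same one-particle subspaces for half-bands, and $\hat\A=\A_\phi$.
On a double cone the shift $\phi\mapsto\phi+1$ is implemented by a Weyl operator, which commutes with $\A(O)$ but not with $\A_\phi(O)$.
Hence $\A\neq\hat\A$. The conditions in parts (i) and (ii) of Theorem \ref{th:net} are therefore different.

\section{Comments on assumptions and examples}\label{comments}

\subsection{Operator-algebraic assumptions}\label{oa}

Condition (HK7) is not a consequence of the others. As in \cite[Section 4.1]{MT19}, one can violate it by multiplying the dilations of a conformal net by an internal symmetry.

For nets generated by fields it takes a familiar form. Suppose that $\Omega$ and the vectors $\psi(f)\Omega$, with $\psi\in\F$ and $f\in C_c^\infty(V_+)$ real,
span a dense real subspace of $H(V_+)$. This is a form of the operator product expansion.
Then it suffices to check (TC) with $\psi(f)$ in place of $z$.
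If $\phi$ is a scalar and $\psi$ is a traceless symmetric tensor of rank $\ell$, their two-point function is a multiple of
the traceless part of $x^{\otimes\ell}(-x^2)^{-(\g_\phi+\g_\psi+\ell)/2}$. With other irreducible tensors it vanishes. So (TC) says that
\[
\<\Omega,\phi(x)\psi(0)\Omega\>=0\qquad\text{unless}\qquad\g_\psi-\g_\phi-\ell\in2\ZZ .
\]
In this situation Theorem \ref{th:fields}(a) derives conformal covariance of all correlation functions from the vanishing of certain two-point functions.

Non-resonance is meant to exclude the infinite towers of operators with integer-spaced dimensions which are typical of free fields.
One expects it for the generators of a generic interacting theory, but the only examples in which we have verified it are generalized free fields.
We have not verified (HK8b) in any model with $d\ge3$.

\subsection{Physics literature}

The results of \cite{OAI26} and ours are complementary.
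There, $d=4$, a local dilatation current is assumed, and the modular group of the light cone is determined in the course of the proof.
Here, the modular group of the light cone is assumed, while $d\ge3$ is arbitrary, no current is needed, and $G$ acts on the algebras.

Theorem \ref{th:fields}(b) is a precise form, under non-resonance and (TC), of the expectation that scale invariance without conformal invariance requires free fields \cite{ENR11,DZ15}.
The bound in Theorem \ref{th:fields}(a) is well above the dimension $\g\approx0.518$ of the spin field of the three-dimensional Ising model.
We do not claim that the remaining hypotheses have been established for that model.

\subsection{Open problems}

The main remaining question in $d=3$ is whether a local dilatation current implies (HK7), possibly after modifying the dilations by an internal symmetry.
We also do not know whether, for $d=3$ or $4$, Haag duality and (HK1)--(HK7) imply conformal covariance.
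By Theorem \ref{th:net}, this asks whether Haag duality forces $S(n)$ and $S(\nb)$ to commute.

\appendix

\section{Analytic lemmas}\label{app}

We keep the assumptions of Section \ref{fields}, including (TC).

\begin{lemma}\label{lm:smooth}
For every null $c$ we have $\D\subset\H_c^\infty$, and $\psi_1(f_1)\cdots\psi_q(f_q)\Omega\in\H_c^\infty$ depends continuously on the test functions.
\end{lemma}
\begin{proof}
Take $c=n$ and $\Psi=\Phi\Omega\in\D$. The space $\H_n^\infty$ is invariant under translations and dilations, so we may assume that $\Phi$ is localized in a compact subset of $O_n$.
A vector is smooth for a unitary representation if it is smooth for each element of a basis of the Lie algebra \cite{Goo69}.
As $\Psi$ is smooth under $\bP$, we only have to treat $S(sn)$.

Put $\Delta=\Delta_{O_n}$ and $\xi(r)=\Delta_{V_+}^{-ir}\Psi$. This is a smooth function of $r$.
For small $r$, the dilated polynomial is still localized in $O_n$.
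By (W2), $\xi(r)$ then lies in the domain of $\Delta^{1/2}$, and $\|\Delta^{1/2}\xi(r)\|=\|\Phi^*\Omega\|$. By \eqref{eq:S},
\[
u(r):=e^{i(e^{2\pi r}-1)K(n)}\Psi=\Delta^{ir}\xi(r).
\]
Let $\chi$ be a smooth cutoff near $r=0$ and $I(\omega)=\int\chi(r)e^{-i\omega r}u(r)\,dr$.

For $\omega\to-\infty$ use the first expression for $u$. At a spectral value $\mu\ge0$ of $K(n)$, the derivative of the phase is $|\omega|+2\pi\mu e^{2\pi r}$.
It is at least $|\omega|$ and dominates all higher derivatives. Integration by parts shows that $I(\omega)$ decays rapidly.

For $\omega\to+\infty$ use the second expression. On the spectral subspace $\log\Delta\le\omega/2$, each integration by parts gains a factor $2/\omega$.
The component of $\xi(r)$ in the complementary subspace has norm at most $e^{-\omega/4}\|\Phi^*\Omega\|$.
So $I(\omega)$ again decays rapidly.

Hence $u$ is smooth near $0$, as required. Continuity in the test functions follows from the closed graph theorem.
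\end{proof}

\begin{lemma}\label{lm:cluster}
\begin{enumerate}[(a)]
\item For every double cone $O$, the vectors $z\Omega$ with $z\in\A(O)$ smooth under translations form a core for every power of $P_0$.
Hence $\A(O)\Omega$ is a core for $\overline{\phi(f)}$ if $\supp f$ is spacelike to $O$.
\item $P\cdot n$ has no kernel in $\Omega^\perp$, and $T(\l n)\to0$ weakly on $\Omega^\perp$ as $\l\to\pm\infty$.
\item For $\Psi,\Psi'\in C^\infty(P_0)$ we have $\<\Psi,\phi(\l n)\Psi'\>\to0$ as $\l\to\pm\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\eta$ be orthogonal to these vectors for the inner product $\<(1+P_0)^l\cdot,(1+P_0)^l\cdot\>$, and let $z\in\A(O_1)$ with $O_1\Subset O$.
The distribution $a\mapsto\<(1+P_0)^l\eta,(1+P_0)^lT(a)z\Omega\>$ vanishes near $0$, hence everywhere by the spectrum condition.
Since $\Omega$ is cyclic for $\A(O_1)$, $\eta=0$. The second statement follows from (W1).

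(b) The kernel of $P\cdot n$ is the spectral subspace of the ray through $n$.
In $\Omega^\perp$ these subspaces are orthogonal for different rays, and they are permuted by the strongly continuous group of rotations. So they are zero.
The boosts $\Lambda_s$ rescale $P\cdot n$, which therefore has Lebesgue spectrum on $\Omega^\perp$.

(c) For large $l$, the operator $(1+P_0)^{-l}\phi(x)(1+P_0)^{-l}$ is bounded and uniformly norm continuous in $x$.
So we may replace $\phi(\l n)$ by $T(\l n)\phi(f)T(-\l n)$, and by (a) we may take $\Psi=z_1\Omega$, $\Psi'=z_2\Omega$ with $z_i\in\A(O)$.
Choose $O$ spacelike to $\supp f+\l n$ for all $\l\ge0$, or for all $\l\le0$.
The matrix element is then $\<z_2^*z_1\Omega,T(\l n)\phi(f)\Omega\>$. It tends to $0$ by (b), since $\g>0$ implies $\phi(f)\Omega\perp\Omega$.
\end{proof}

\begin{lemma}\label{lm:twist}
Let $u$ be a wave of dimension $\g$.
\begin{enumerate}[(a)]
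\item If $\g<0$, then $u=0$.
\item If $u$ has weight $w$, $U(h)u(x)=u(hx)$ for $h\in\bN_0$, and $\g-w<(d-2)/2$, then $u=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Bochner-Schwartz theorem, $\|u(f)\|^2=\int|\hat f|^2d\mu$ for a locally finite measure $\mu$ on $\overline{V_+}$.
It satisfies $\mu(\l C)=\l^{2\g}\mu(C)$. Taking for $C$ a ball around $0$ and letting $\l\to0$ gives (a).

For (b), put $p_+=p\cdot n$ and let $p_\perp$ be the transverse momentum. By Lemma \ref{lm:cluster}(b), $\mu$ is carried by $p_+>0$.
Consider the compact sets
\[
C(\alpha,\beta)=\{p\in\overline{V_+}:\ 1\le p_+\le2,\ |p_\perp|^2\le\alpha,\ p^2\le\beta\}.
\]
Covariance under $(t,v,y)\mapsto(\l t,v,\l^{1/2}y)$ gives $\mu(C(\l,\l))=\l^{\g-w}\mu(C(1,1))$.
Null rotations translate $p_\perp/p_+$ and fix $p_+$ and $p^2$, so $\mu(C(\alpha,\beta))=\alpha^{(d-2)/2}\mu(C(1,\beta))$.
Therefore
\[
\mu(C(1,\l))=\l^{\g-w-(d-2)/2}\mu(C(1,1)).
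\]
The left side is bounded as $\l\to0$, so $\mu(C(1,1))=0$. By covariance, $\mu=0$.
\end{proof}

\end{document}
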